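\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\I}{\mathbf{I}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\numberwithin{equation}{section}
\allowdisplaybreaks
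\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[VPB/VPL system with polynomial tails]{The Vlasov-Poisson-Boltzmann/Landau system with polynomial tails: the whole space and all angular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-cutoff Vlasov-Poisson-Boltzmann system and the Vlasov-Poisson-Landau system, Coulomb potential included, for perturbations of a Maxwellian that decay only polynomially in velocity. For one or two species, in $\R^3$ or $\T^3$, and for every angular singularity $0<s<1$, we prove global existence, uniqueness and time decay. Cao, Deng and Li treated two species in bounded domains with $s\ge 1/2$, and left the whole space open. Our existence result needs no $L^1_x$ or similar hypothesis beyond finite field energy. For the Landau operator, and for $s\ge1/2$, it needs no velocity derivative of the data. The proof combines a weight built from a screened potential with screening length $\vv$, a conservative splitting at bounded spatial frequencies, and velocity averaging at high frequencies.
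\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Models and equations}
Let $N\in\{1,2\}$ be the number of species, with charges $e_1=1$ and $e_2=-1$. The Vlasov-Poisson-Boltzmann (VPB) and Vlasov-Poisson-Landau (VPL) systems for densities $F_i(t,x,v)\ge0$, $x\in\Omega$, $v\in\R^3$, read
\begin{equation}\label{vp}
\begin{aligned}
&\pa_tF_i+v\cdot\na_xF_i+e_iE\cdot\na_vF_i=\sum_{j=1}^NQ(F_j,F_i),\qquad 1\le i\le N,\\
&E=-\na_x\phi,\qquad-\Delta_x\phi=\sum_{i=1}^Ne_i\int_{\R^3}(F_i-\mu)\,dv,
\end{aligned}
\end{equation}
where $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. When $N=1$ the particles move in a uniform neutralizing background.

In the Boltzmann case,
\[
Q(G,F)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\big(G(v_*')F(v')-G(v_*)F(v)\big)\,d\sigma dv_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
With $\theta$ the angle between $v-v_*$ and $\sigma$, we assume the following.
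\begin{itemize}
\item[\textbf{(A1)}] $B=|v-v_*|^\gamma b(\cos\theta)$, and $b$ is supported in $0\le\theta\le\pi/2$.
\item[\textbf{(A2)}] $\mathcal K\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le\mathcal K^{-1}\theta^{-1-2s}$ on $(0,\pi/2]$, for some $\mathcal K>0$.
\item[\textbf{(A3)}] $0<s<1$, $-3<\gamma\le1$ and $\gamma+2s>-1$.
\end{itemize}

\begin{rmk}
Inverse power laws satisfy $\gamma=1-4s$, so {\rm(A3)} covers all of them. The restriction $s\ge1/2$ would force $\gamma\le-1$, which excludes Maxwell molecules and all hard potentials.
\end{rmk}

In the Landau case we put $s=1$, take $-3\le\gamma\le1$, and define
\[
Q(G,F)=\na_v\cdot\int_{\R^3}\Phi(v-v_*)\big(G(v_*)\na F(v)-F(v)\na G(v_*)\big)dv_*,\qquad\Phi(z)=|z|^{\gamma}(|z|^2\mathrm{Id}-z\otimes z).
\]

\subsection{Reformulation}
Write $F_i=\mu+f_i$, $f=(f_i)_{i\le N}$, $\bar f=N^{-1}\sum_if_i$ and $\e=\operatorname{diag}(e_i)$. Operators act on each component, and a scalar function is identified with the vector whose components all equal it. The charge and the current of $f$ are
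\[
\rho[f]=\sum_ie_i\int f_i\,dv,\qquad j[f]=\sum_ie_i\int vf_i\,dv,
\]
and its field $E[f]$ has spatial Fourier transform $-i\xi|\xi|^{-2}\hat\rho[f]$. Then \eqref{vp} becomes
\begin{equation}\label{eq}
\TT_Ef=NQ(\mu+\bar f,f)+NQ(\bar f,\mu)+\e E\cdot v\mu,\qquad E=E[f],\qquad f(0)=f_0,
\end{equation}
where $\TT_E=\pa_t+v\cdot\na_x+\e E\cdot\na_v$. Integration in $v$ gives
\begin{equation}\label{cont}
\pa_t\rho+\na_x\cdot j=0,\qquad\pa_t\hat E=-|\xi|^{-2}\xi\,(\xi\cdot\hat j).
\end{equation}
The linearized collision operator is $Lf=NQ(\mu,f)+NQ(\bar f,\mu)$. We set
\[
(\P f)_i=\big(a_i+b\cdot v+c(|v|^2-3)\big)\mu,\qquad a_i=\int f_i\,dv,\quad b=\int v\bar f\,dv,\quad c=\frac16\int(|v|^2-3)\bar f\,dv,
\]
and $f^\perp=f-\P f$. The projection $\P$ is orthogonal in $\HH=L^2(\mu^{-1}dv)^N$. Moreover $L\P=\P L=0$ and $\P Q(\bar f,f)=0$.

\subsection{Domains}
We take $\Omega=\R^3$ or $\Omega=\T^3=(\R/2\pi\mathbb Z)^3$. On the torus, $E$ has mean zero, integrals in $\xi$ are sums, and we normalize the conserved quantities by
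\begin{equation}\label{cons}
\iint f_i\,dvdx=0,\qquad\iint v\bar f\,dvdx=0,\qquad N\iint|v|^2\bar f\,dvdx+\|E\|_{L^2}^2=0.
\end{equation}
In the whole space the low frequencies of $\P f$ are only weakly damped. To separate them, let $\chi=\mathbf 1_{|D_x|\le1}$ on $\R^3$ and $\chi=0$ on $\T^3$, and write
\[
f^\flat=\chi\P f,\qquad u=f-f^\flat .
\]

\subsection{Notations}
Let $\vv=(1+|v|^2)^{1/2}$, $|y|_{H^m_\ell}=|\vv^\ell y|_{H^m(\R^3_v)}$, $L^2_\ell=H^0_\ell$ and $|y|_\ell=|y|_{L^2_\ell}$. The dissipation space $D_\ell$ is the Hilbert space with norm
\[
|y|_{D,\ell}=|y|_{H^s_{\ell+\gamma/2}}\quad\text{(Boltzmann)},\qquad
|y|_{D,\ell}^2=|y|_{\ell+\gamma/2}^2+|\widetilde\na_v(\vv^\ell y)|_{\gamma/2}^2\quad\text{(Landau)}.
\]
Here $\widetilde\na_v=P_v\na_v+\vv(\mathrm{Id}-P_v)\na_v$, and $P_v$ is the projection onto $\R v$. In both cases $H^s_{\ell+\gamma/2+1}\subset D_\ell\subset H^s_{\ell+\gamma/2}$. The norms of $L^2_xL^2_\ell$ and $L^2_xD_\ell$ are written $\|\cdot\|_\ell$ and $\|\cdot\|_{D,\ell}$. The bracket $(\cdot,\cdot)$ is the $L^2_v$ pairing and $(\cdot,\cdot)_{x,v}$ is the $L^2_{x,v}$ pairing, both summed over the species. Constants may depend on the kernel and on the weight exponents, but never on time.

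Put $\nu=\max\{-\gamma,0\}$ and
\[
(k_0,\kappa)=\begin{cases}(14,\max\{1,2s\})&\text{(Boltzmann)},\\(7,1)&\text{(Landau)},\end{cases}
\qquad k_1=k_0+\frac\nu2,\quad k_*=k_0+2,\quad p=\max\Big\{2\kappa,\ \nu,\ \frac{1-s}s\nu\Big\}.
\]
For $\fa=(\al,\beta)$ let $\pa^\fa=\pa_x^\al\pa_v^\beta$ and $|\fa|=|\al|+|\beta|$. Throughout the paper we fix one of the following two settings.
\begin{itemize}
\item[(I)] $\II=\{\fa:|\fa|\le2\}$ and $q=p+\nu$. This is allowed for every $s$.
\item[(II)] $\II=\{\fa:|\al|\le2,\ \beta=0\}$ and $q=p$. This is allowed when $s\ge1/2$, in particular in the Landau case.
\end{itemize}
Given $k\ge k_1$, set $\ell_\fa=k+2q-p|\al|-q|\beta|$ and
\[
\|f\|_{X_k}^2=\sum_{\fa\in\II}\|\pa^\fa f\|_{\ell_\fa}^2,\qquad
\|f\|_{Y_k}^2=\sum_{\fa\in\II}\|\pa^\fa f\|_{D,\ell_\fa}^2,\qquad
\|f\|_Z^2=\sum_{\fa\in\II}\|\pa^\fa f\|_{k_0}^2 .
\]
Since $\ell_\fa\ge k_1$, we have $\|f\|_Z\lesssim\min\{\|f\|_{X_{k_1}},\|f\|_{Y_{k_1}}\}$. The energy and the dissipation are
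\[
\E_k=\|f\|_{X_k}^2+\|E\|_{L^2}^2,\qquad\D_k=\|u\|_{Y_k}^2+\M,\qquad
\M=\|\na_xf^\flat\|_0^2+\|\rho\|_{L^2}^2+(N-1)\|E\|_{L^2}^2 .
\]
A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{eq} with $f\in L^\infty_tX_{k_1}\cap L^2_tY_{k_1}$ and $E\in L^\infty_tL^2_x$. We always take the representative that is weakly continuous in time.

\subsection{Main results}

\begin{thm}[Global existence, uniqueness and decay]\label{main}
Let $N\in\{1,2\}$ and $\Omega\in\{\R^3,\T^3\}$. Let $Q$ be the Boltzmann operator under {\rm(A1)--(A3)}, or the Landau operator with $-3\le\gamma\le1$. For $k\ge k_1$ and $l\ge0$ there are $\ve,\lambda,C>0$ with the following property. Suppose that
\[
\mu+f_0\ge0,\qquad\E_{k_1}(0)\le\ve,\qquad\E_{k+l}(0)<\infty,
\]
and that $f_0$ satisfies \eqref{cons} if $\Omega=\T^3$. Then \eqref{eq} has a unique global solution. It satisfies $\mu+f\ge0$ and
\begin{equation}\label{bound}
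\sup_{t\ge0}\E_m(t)+\int_0^\infty\D_m(t)\,dt\le C\E_m(0),\qquad m\in\{k_1,k,k+l\}.
\end{equation}
\begin{enumerate}
\item If $\Omega=\T^3$, then $\E_k(t)\le Ce^{-\lambda t}\E_k(0)$ for $\gamma\ge0$, and $\E_k(t)\le C(1+t)^{-2l/\nu}\E_{k+l}(0)$ for $\gamma<0$.
\item If $\Omega=\R^3$, suppose in addition that for some $0<\vartheta\le3/2$,
\begin{equation}\label{low}
\sup_{0<r\le1}r^{-2\vartheta}\int_{|\xi|\le r}\Big(|\hat{\bar f}_0(\xi)|_{k_*}^2+(2-N)|\hat E(0,\xi)|^2\Big)d\xi<\infty .
\end{equation}
Then $\E_k(t)\le C_{f_0}(1+t)^{-\min\{\vartheta,2l/\nu\}}$, where $2l/\nu$ is read as $\infty$ when $\gamma\ge0$.
\end{enumerate}
\end{thm}

\begin{rmk}
(1) The closest earlier result is that of Cao, Deng and Li \cite[Theorem 1.2]{CDL}. It concerns $N=2$ and $s\ge1/2$, on the torus or a union of cubes, with two derivatives in $(x,v)$. Theorem \ref{main} adds the whole space, which is posed there as an open problem. It also adds the range $0<s<1/2$, the one-species model, and data without velocity derivatives. Where both theorems apply, the norm that we require to be small is dominated by theirs. Two features of their statement are not recovered: we do not treat boundaries, and our $\ve$ may depend on $k$ and $l$.

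(2) For the Coulomb VPL system in $\R^3$, setting {\rm(II)} gives a global solution as soon as $\mu+f_0\ge0$ and
\[
\sum_{|\al|\le2}\|\vv^{\frac{29}2-3|\al|}\pa_x^\al f_0\|_{L^2_{x,v}}+\|E(0)\|_{L^2}
\]
is small. For $N=1$ we know of no earlier result on this system without a further low-frequency hypothesis, even for Gaussian tails.

(3) The quantity in \eqref{low} need not be small. If $f_0\in L^1_xL^2_{k_*}$ and $l\ge3\nu/4$, then $\|f(t)\|_{X_k}$ is $O(t^{-3/4})$ for $N=2$ and $O(t^{-1/4})$ for $N=1$. These are the rates known for hard spheres with Gaussian tails \cite{LYZ,DS}. We do not prove lower bounds.

(4) The value of $k_0$ is taken from the collision estimates quoted in Lemma \ref{Q}. The proof works unchanged with any larger value.
\end{rmk}

\subsection{Strategies and ideas of the proof}
We first place the theorem in the literature and then explain the argument.

Most of the theory near equilibrium assumes that $\mu^{-1/2}(F-\mu)$ lies in a Sobolev space. Without a field this goes back to \cite{Guo02} for the Landau equation and to \cite{GS,AMUXY} for the non-cutoff Boltzmann equation. Guo treated the VPB system for hard spheres \cite{GuoVPB} and the VPL system on the torus \cite{Guo12}. In $\R^3$, the VPL system was solved under an $L^1_x$ hypothesis in \cite{SZ} for two species and in \cite{DYZ} for one. Wang \cite{Wang} removed that hypothesis for two species by using the fast decay of $F_1-F_2$. The non-cutoff VPB system is studied in \cite{DL} for $s\ge1/2$ and in \cite{Deng1,Deng2} for all $s$. Low regularity solutions for hard potentials appear in \cite{DD}, and estimates without velocity derivatives are used in \cite{FG}. For recent work on weak collisions and on magnetic fields, see \cite{CLN,LLXZ,LXZ}.

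Polynomial tails became accessible through the work of Gualdani, Mischler and Mouhot \cite{GMM}. On the torus their method was carried over to the Landau equation in \cite{CTW,CM} and to the non-cutoff Boltzmann equation in \cite{HTT,AMSY,CHJ}. The Boltzmann equation in $\R^3$, without a field, was treated in \cite{CG,CDuL}. With a self-consistent field, the results we know for these collision operators are \cite{CDL} and its Vlasov-Maxwell counterpart \cite{CDL2}. Both use a bounded domain and $s\ge1/2$.

From \cite{CDL} we take the collision estimates and the plan of a weighted energy inequality whose lower order remainder is controlled separately. The hierarchy of weights comes from \cite{Guo12}, and steps of size $1/s$ also occur in \cite{CDL2}. Three further ingredients are needed.

\subsubsection{A screened potential in the weight}
When $E\cdot\na_v$ falls on a polynomial weight, it produces a factor $|E|\vv^{-1}$, whereas the dissipation only carries $\vv^\gamma$. Following \cite{Guo12}, the authors of \cite{CDL} insert $\phi/\vv^2$ into the weight. This leaves a term containing $\pa_t\phi$, which they control by time decay. In $\R^3$ such decay is not available under our hypotheses when $N=1$. We replace $\phi$ by
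\[
\psi(t,x,v)=(\vv^{-2}-\Delta_x)^{-1}\rho(t,x).
\]
The error is then of relative size $\vv^{-3/2}(\|\rho\|_{L^2}+\|\pa_t\rho\|_{L^2})$. Both norms are controlled by the dissipation, and $\vv^{-3/2}\le\vv^{\gamma/2}$ exactly when $\gamma\ge-3$. The energy estimate therefore closes without any rate of decay.

\subsubsection{Bounded frequencies}
We split the solution of the linearized equation into a polynomial part $g$ and a Gaussian part $h$, in the spirit of \cite{Caf,GMM,CG,CDuL}. Since $g$ is only known to be square integrable in time, it cannot be paired with the undamped macroscopic part of $h$. We therefore move $\P g$ into $h$. After this the macroscopic coupling carries a factor $|\xi|$ and can be absorbed.

\subsubsection{High frequencies}
In \cite{CDL} the condition $s\ge1/2$ arises because two $x$-derivatives of $E\cdot\na_vf$ must be placed in $H^{-s}_v$. We use the linearized equation only for $|\xi|\le\Lambda$, where $x$-derivatives cost nothing. For $|\xi|>\Lambda$ we use an elementary averaging estimate (compare \cite{Bou}). It accepts sources in $H^{-1}_v$ and gains the factor $\Lambda^{-s/(1+s)}$ for every $s>0$.

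\subsection{Organization of the paper}
Section \ref{s2} contains the collision estimates, the properties of the weights, and the local theory. Section \ref{s3} contains the global estimates and the proof of Theorem \ref{main}.

\section{Basic estimates}\label{s2}

\subsection{Preliminaries on the Boltzmann/Landau operator}
In the Boltzmann case let $b_m=\int_{\mathbb S^2}b(\cos\theta)\sin^m\frac\theta2\,d\sigma$ and
\[
|y|_{*,\ell}^2=\iint\mu(v_*)|v-v_*|^\gamma\vv^{2\ell}|y(v)|^2\,dvdv_*\sim|y|^2_{\ell+\gamma/2}.
\]
In the Landau case the terms containing $b_m$ below are absent.

The next lemma is quoted from \cite[Lemma 2.6, Theorem 2.8, Lemmas 2.10--2.12]{CDL}. It rests on \cite{He,CHJ} for the Boltzmann operator, where it holds for all $0<s<1$, and on \cite{CTW,CM} for the Landau operator.

\begin{lem}\label{Q}
Let $\ell\ge k_0$. For scalar functions of $v$,
\begin{align}
|(Q(g,y),\vv^{2\ell}h)|&\lesssim|g|_{k_0}\min\big\{|y|_{D,\ell+\kappa}|h|_{D,\ell},\,|y|_{D,\ell}|h|_{D,\ell+\kappa}\big\}+|y|_{k_0}|g|_{D,\ell}|h|_{D,\ell},\label{Q1}\\
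|(Q(z,\mu),\vv^{2\ell}y)|&\le b_{\ell-2}|z|_{*,\ell}|y|_{*,\ell}+C|z|_{\ell+\frac{\gamma-1}2}|y|_{\ell+\frac{\gamma-1}2}.\label{Q2}
\end{align}
If $\mu+g\ge0$ and $|g|_{k_0}$ is sufficiently small, then for some $c_\ell>0$,
\begin{equation}\label{Q3}
(Q(\mu+g,y),\vv^{2\ell}y)\le-\tfrac18b_2|y|_{*,\ell}^2-c_\ell|y|_{D,\ell}^2+C|y|_0^2+C\big(|g|_{k_0}|y|_{D,\ell}+|y|_{k_0}|g|_{D,\ell}\big)|y|_{D,\ell}.
\end{equation}
\end{lem}

Taking $\ell=k_0$ and $h=\vv^{-2k_0}\varphi$ in \eqref{Q1} gives
\begin{equation}\label{Q4}
|(Q(g,y),\varphi)|\lesssim|g|_{k_0}|y|_{D,k_0}+|y|_{k_0}|g|_{D,k_0}
\end{equation}
if $|\varphi|_{H^1}\le1$, and also if $\varphi$ is a fixed polynomial of degree at most three.

\begin{cor}\label{coer}
For $\ell\ge k_0$ there is a norm $\tn{\cdot}_\ell\sim|\cdot|_{D,\ell}$ such that, for $\R^N$-valued $g,y,z$ with $\mu+g\ge0$ and $|g|_{k_0}$ small,
\begin{multline*}
\big(NQ(\mu+\bar g,y)+NQ(\bar z,\mu),\vv^{2\ell}y\big)\le-3\tn y_\ell^2+\tn z_\ell^2+C(|y|_0^2+|z|_0^2)\\
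+C\big(|g|_{k_0}|y|_{D,\ell}+|y|_{k_0}|g|_{D,\ell}\big)|y|_{D,\ell}.
\end{multline*}
\end{cor}
\begin{proof}
Set $4\tn y_\ell^2=N(\frac18b_2|y|_{*,\ell}^2+c_\ell|y|_{D,\ell}^2)$ and use \eqref{Q3}. In the Boltzmann case $b_{\ell-2}\le b_2/32$, because $\ell\ge14$ and $\sin^2\frac\theta2\le\frac12$. So the first term of \eqref{Q2} contributes at most $\tn y_\ell\tn z_\ell$. By interpolation of weights, the second contributes at most $\frac12(\tn y_\ell^2+\tn z_\ell^2)+C(|y|_0^2+|z|_0^2)$.
\end{proof}

We also use the classical coercivity estimate in the Gaussian space:
\begin{equation}\label{gauss}
-(Lh,h)_\HH\gtrsim|\mu^{-1/2}h^\perp|^2_{H^s_{\gamma/2}}.
\end{equation}
For $N=1$ see \cite{Guo02,AMUXY,GS}. For $N=2$ the sum $h_1+h_2$ is governed by the one-species operator and the difference by $Q(\mu,\cdot)$. The Dirichlet form of the latter dominates half that of the former and vanishes only on multiples of $\mu$, so \eqref{gauss} holds again; see also \cite{Guo12,Wang,DL,Deng2}.

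\subsection{Estimates on the weight}
The exponents $\ell_\fa$ have three properties that we use repeatedly. Each derivative lowers $\ell_\fa$ by at least $2\kappa$. An $x$-derivative lowers it no more than a $v$-derivative. Finally, $\ell_\fa\ge k+2\kappa(2-|\fa|)$.

\begin{lem}\label{prod}
Let $k\ge k_1$ and $\fa=\fa_1+\fa_2\in\II$. Then
\begin{align}
\big\||\pa^{\fa_1}g|_{k_0}|\pa^{\fa_2}y|_{D,\ell_\fa+\kappa}\big\|_{L^2_x}&\lesssim\|g\|_Z\|y\|_{Y_k}\qquad\text{if }\fa_1\ne0,\label{P1}\\
\big\||\pa^{\fa_2}y|_{k_0}|\pa^{\fa_1}g|_{D,\ell_\fa}\big\|_{L^2_x}&\lesssim\|y\|_Z\|g\|_{Y_k},\label{P2}\\
\|\pa^{\fa'}y\|_{L^2_xH^{1-s}_{\ell_\fa-\gamma/2}}&\lesssim\|y\|_{Y_k}\qquad\qquad\text{if }\pa^\fa=\pa_{x_i}\pa^{\fa'}.\label{P3}
\end{align}
Moreover,
\begin{equation}\label{P4}
\|y\|_{L^\infty_xD_{k_0+\kappa}}+\|y\|_{H^1_xH^{1-s}_{k_0-\gamma/2}}+\|y\|_{D,k_*+\kappa}+\|y\|_{L^2_xH^{1-s}_{k_*-\gamma/2}}\lesssim\|y\|_{Y_{k_1}}.
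\end{equation}
\end{lem}
\begin{proof}
For a smooth radial dyadic partition of unity $(\varphi_n)$ in $v$ we have $|y|_{D,\ell}^2\sim\sum_n4^{n\ell}|\varphi_ny|_{D,0}^2$, and likewise for $H^m_\ell$. To each piece apply the Hilbert-valued inequalities $\|\cdot\|_{L^3}^2\lesssim\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ and $\|\cdot\|_{L^\infty}^2\lesssim\|\cdot\|_{H^1}\|\cdot\|_{H^2}$ in $x$. Summing in $n$ gives
\begin{equation}\label{GN}
\|y\|_{L^3_xD_{\ell+\kappa}}\lesssim\|y\|_{D,\ell+2\kappa}+\|y\|_{H^1_xD_\ell},\qquad
\|y\|_{L^\infty_xD_{\ell+\kappa}}\lesssim\|y\|_{H^1_xD_{\ell+2\kappa}}+\|y\|_{H^2_xD_\ell}.
\end{equation}
For \eqref{P1}, use H\"older's inequality with exponents $(6,3)$ if $|\fa_1|=1$ and $(2,\infty)$ if $|\fa_1|=2$, and then \eqref{GN} with $\ell=\ell_\fa$. The left side of \eqref{P2} is at most $C\|\pa^{\fa_2}y\|_{H_x^{2-|\fa_2|}L^2_{k_0}}\|\pa^{\fa_1}g\|_{H_x^{|\fa_2|}D_{\ell_\fa}}$, which gives \eqref{P2}.

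For \eqref{P3}, put $r=\ell_{\fa'}+\gamma/2=\ell_\fa+p+\gamma/2$. If $s\ge1/2$, the claim follows from $1-s\le s$ and $p\ge\nu$. If $s<1/2$ we are in setting (I), and $\|y\|_{Y_k}$ controls $\pa^{\fa'}y$ in both $L^2_xH^s_r$ and $L^2_xH^{1+s}_{r-q}$. Interpolating on each dyadic piece, it controls $\pa^{\fa'}y$ in $L^2_xH^{1-s}_{r-(1-2s)q}$. This suffices, because $p-(1-2s)q=2sp-(1-2s)\nu\ge\nu$.

Finally, \eqref{P4} follows from \eqref{GN}, \eqref{P3} and $\ell_\fa\ge k_0+2\kappa(2-|\fa|)$, since $\kappa\ge1$.
\end{proof}

We now construct the corrected weight.

\begin{lem}\label{screen}
Let $E=-\na_x\phi$ and $-\Delta_x\phi=\rho$, with $E\in L^\infty_tH^2_x$ and $\pa_t\rho\in L^\infty_tL^2_x$. For $\ell\ge0$ put
\[
\psi=(\vv^{-2}-\Delta_x)^{-1}\rho,\qquad\omega=2\ell\,\e\,\vv^{-2}\psi,\qquad W=\vv^{2\ell}(1+\omega).
\]
Then
\begin{align}
|\omega|+\vv|\na_v\omega|&\lesssim\vv^{-2}\|E\|_{H^1},\label{W1}\\
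|\TT_EW|&\lesssim\vv^{2\ell-3/2}\big(\|\rho\|_{L^2}+\|\pa_t\rho\|_{L^2}+\|E\|_{L^\infty}\|E\|_{H^1}\big).\label{W2}
\end{align}
\end{lem}
\begin{proof}
We have $\hat\psi=\hat\rho/(\vv^{-2}+|\xi|^2)$. Hence
\[
|\psi|+\vv|\na_v\psi|\lesssim\int|\xi|^{-2}|\hat\rho|\,d\xi=\int|\xi|^{-1}|\hat E|\,d\xi\lesssim\|E\|_{H^1},
\]
which is \eqref{W1}. By scaling,
\[
\int_{\R^3}\frac{d\xi}{(\vv^{-2}+|\xi|^2)^2}=C\vv,\qquad\int_{\R^3}\frac{d\xi}{|\xi|^2(1+\vv^2|\xi|^2)^2}=C\vv^{-1}.
\]
The corresponding sums over $\mathbb Z^3\setminus\{0\}$ are $O(1)$ and $O(\vv^{-4})$. In both domains the Cauchy-Schwarz inequality therefore gives
\[
|\pa_t\psi|\lesssim\vv^{1/2}\|\pa_t\rho\|_{L^2},\qquad|\na_x(\psi-\phi)|\lesssim\vv^{-1/2}\|\rho\|_{L^2}.
\]
Since $\TT_E\vv^{2\ell}=-2\ell\,\e\vv^{2\ell-2}v\cdot\na_x\phi$, we have
\[
\TT_EW=2\ell\,\e\vv^{2\ell-2}\big(\pa_t\psi+v\cdot\na_x(\psi-\phi)\big)+2\ell E\cdot\na_v(\vv^{2\ell-2}\psi),
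\]
and \eqref{W2} follows.
\end{proof}

\subsection{Weighted estimates}
The following lemma serves both the local and the global theory.

\begin{lem}\label{static}
Let $k\ge k_1$. There are $\delta,\eta_0\in(0,1)$ such that the following holds with
\[
C_\fa=\eta_0^{|\beta|},\qquad\Y_k(y)=\sum_{\fa\in\II}C_\fa\int_\Omega\tn{\pa^\fa y}_{\ell_\fa}^2dx\sim\|y\|_{Y_k}^2 .
\]
Suppose that $\mu+g\ge0$ and $\|g\|_Z+\|\na_xE\|_{H^2}\le\delta$. Let $\omega_\fa(x,v)$ be diagonal matrices with $|\omega_\fa|+\vv|\na_v\omega_\fa|\le\delta\vv^{-2}$. For $y\in Y_{k+2}$ and $g,z\in Y_k$ put
\[
R_\fa=\pa^\fa\big(NQ(\mu+\bar g,y)+NQ(\bar z,\mu)\big)-[\pa^\fa,\TT_E]y .
\]
Then
\begin{multline*}
\sum_{\fa\in\II}C_\fa\big(R_\fa,\vv^{2\ell_\fa}(1+\omega_\fa)\pa^\fa y\big)_{x,v}\le-\tfrac52\Y_k(y)+\tfrac32\Y_k(z)\\
+C\big(\|y\|_{H^2_xL^2_v}^2+\|z\|_{H^2_xL^2_v}^2\big)+C\|y\|_Z\|g\|_{Y_k}\|y\|_{Y_k}.
\end{multline*}
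\end{lem}
\begin{proof}
Write $\Sigma=\Y_k(y)+\Y_k(z)$ and $\Pi=\|y\|_Z\|g\|_{Y_k}\|y\|_{Y_k}$. We have $|\omega_\fa h|_{D,\ell+2}\lesssim\delta|h|_{D,\ell}$ and $|h|_{k_0}\lesssim|h|_{D,\ell_\fa}$. Expand $R_\fa$ by Leibniz' rule.

\emph{The principal term} is $NQ(\mu+\bar g,\pa^\fa y)+NQ(\pa^\fa\bar z,\mu)$. By Corollary \ref{coer} and \eqref{P2}, its pairings with $\vv^{2\ell_\fa}\pa^\fa y$ contribute at most
\[
-3\Y_k(y)+\Y_k(z)+C\sum_\fa(\|\pa^\fa y\|_0^2+\|\pa^\fa z\|_0^2)+C\delta\Sigma+C\Pi .
\]
Interpolation between $L^2_v$ and $H_v^{|\beta|+s}$ gives $\|\pa^\fa y\|_0\le\eta\|y\|_{Y_k}+C_\eta\|y\|_{H^2_xL^2_v}$ for every $\eta>0$, and likewise for $z$. For the pairings with $\vv^{2\ell_\fa}\omega_\fa\pa^\fa y$, use \eqref{Q1} and put the extra weight $\kappa\le2$ on the test function. They contribute at most $C\delta\Sigma+C\Pi$.

\emph{The terms $Q(\pa^{\fa_1}\bar g,\pa^{\fa_2}y)$ with $\fa_1\ne0$} contribute at most $C\delta\Sigma+C\Pi$, by \eqref{Q1}, \eqref{P1} and \eqref{P2}.

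\emph{The field commutator} consists of terms $\pa_x^{\al_1}E\cdot\na_v\pa_x^{\al-\al_1}\pa_v^\beta y$ with $\al_1\neq0$. We use the duality bound
\begin{equation}\label{dual}
|(\na_vw,\vv^{2\ell}h)|\lesssim|w|_{H^{1-s}_{\ell-\gamma/2}}|h|_{D,\ell}.
\end{equation}
If $|\al_1|=1$, put $\na_xE$ in $L^\infty_x$. If $|\al_1|=2$, put $\na_x^2E$ in $L^3_x$ and $y$ in $L^6_x$. By \eqref{P3}, these terms contribute at most $C\delta\Sigma$.

\emph{The remaining terms} occur only in setting (I). In them either a $v$-derivative falls on $\mu$, or the term is a multiple of $\pa^{\fa'}y$ coming from $[\pa^\fa,v\cdot\na_x]$, with $\ell_{\fa'}=\ell_\fa+\nu$. By \eqref{Q1} or the Cauchy-Schwarz inequality, each is bounded by
\[
C\,C_\fa\big(\|\pa^{\fa'}y\|_{D,\ell_{\fa'}}+\|\pa^{\fa'}z\|_{D,\ell_{\fa'}}\big)\|\pa^\fa y\|_{D,\ell_\fa},
\]
where $\fa'\in\II$ has fewer $v$-derivatives than $\fa$. Their sum is at most $C\eta_0^{1/2}\Sigma$, with $C$ independent of $\eta_0$.

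We conclude by fixing $\eta_0$ first, and then $\eta$ and $\delta$.
\end{proof}

Because \eqref{Q1} loses weight, energy identities need some justification.

\begin{lem}\label{chain}
Let $E\in L^\infty_tW^{1,\infty}_x$, and let $y\in L^\infty_tL^2_xL^2_\ell\cap L^2_{t,x}D_{\ell+2}$ solve $\TT_Ey=S$. Assume that $h\mapsto\int(S,\vv^{2\ell}h)_{x,v}dt$ is bounded on $L^2_{t,x}D_{\ell+2}$. Let $W=\vv^{2\ell}$, or let $W$ be as in Lemma \ref{screen}. Then $(y,Wy)_{x,v}$ is absolutely continuous in time, and
\[
\frac d{dt}(y,Wy)_{x,v}=(y,(\TT_EW)y)_{x,v}+2(S,Wy)_{x,v}.
\]
\end{lem}
\begin{proof}
Mollify in $(x,v)$. The vector field $(v,e_iE)$ is Lipschitz, so the commutator tends to zero in $L^2_{\rm loc}$ by Friedrichs' lemma. Locally, the mollifications of $S$ and $y$ converge in $L^2_{t,x}H^{-s}_v$ and $L^2_{t,x}H^s_v$ respectively. It follows that $y\in C_tL^2_{\rm loc}$ and $\TT_E(y_i^2)=2y_iS_i$. Test this identity with $W$ times cutoffs in $x$ and $v$. Remove first the cutoff in $x$, and then the one in $v$.
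\end{proof}

The same mollification applies to the square of the negative part of a function, since taking the negative part is a bounded map on $H^s_v$.

\subsection{Local existence}
We begin with an approximation of the data that respects all the constraints.

\begin{lem}\label{approx}
Let $K\ge k_1$, $f_0\in X_K$ and $\mu+f_0\ge0$, and let $\|E[f_0]\|_{L^2}$ be small. There are $f_0^n$, compactly supported in $v$, such that $\mu+f_0^n\ge0$, $f_0^n\to f_0$ in $X_K$ and $E[f_0^n]\to E[f_0]$ in $L^2$. On the torus, they satisfy \eqref{cons} if $f_0$ does.
\end{lem}
\begin{proof}
Let $\zeta_0,\dots,\zeta_4\in C_c^\infty(\R^3)$ be dual to $(\varphi_0,\dots,\varphi_4)=(1,v_1,v_2,v_3,|v|^2)$. Let $0\le\chi_n(v)\le1$ be the usual cutoff at scale $n$, and put $r_n=\sum_m\zeta_m\int(1-\chi_n)f_0\varphi_m\,dv$. The coefficients tend to zero in $H^2_x$, so there are $\delta_n\to0^+$ with $|r_n|\le\delta_n\mu/2$. Take
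\[
f_0^n=(1-\delta_n)(\chi_nf_0+r_n).
\]
On the torus, add $\delta_n(1-\delta_n)\|E[f_0]\|_{L^2}^2\zeta_4/(N|\T^3|)$ to each component. Then $E[f_0^n]=(1-\delta_n)E[f_0]$, the identities \eqref{cons} are preserved, and $\mu+f_0^n\ge(1-\delta_n)(\mu+\chi_nf_0)\ge0$.
\end{proof}

\begin{thm}\label{local}
For $K\ge k_1$ there are $\ve_0,T_0,C>0$ with the following property. If $\mu+f_0\ge0$, $\E_{k_1}(0)\le\ve_0$ and $\E_K(0)<\infty$, and \eqref{cons} holds when $\Omega=\T^3$, then \eqref{eq} has a unique solution on $[0,T_0]$. It satisfies $\mu+f\ge0$ and
\[
\sup_{[0,T_0]}\E_m+\int_0^{T_0}\|f\|_{Y_m}^2dt\le C\E_m(0),\qquad m\in\{k_1,K\}.
\]
On such data, $f_0\mapsto f(t)$ is Lipschitz for the norm $\|f\|_{k_0}+\|E[f]\|_{L^2}$, uniformly in $t\le T_0$.
\end{thm}
\begin{proof}
In Steps 1--4 we assume that $f_0$ has compact support in $v$. Write $\langle y,z\rangle_m=\sum_\fa C_\fa(\pa^\fa y,\vv^{2\ell_\fa}\pa^\fa z)_{x,v}$, with the constants and exponents of level $m$.

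\smallskip\noindent\textbf{Step 1. The linear problem.}
Let $g\in L^\infty_tX_{K+2}\cap L^2_tY_{K+2}$ be small in $L^\infty_tZ$, with $\mu+g\ge0$ and $E=E[g]\in L^\infty_tL^2_x$. We solve
\begin{equation}\label{LP}
\TT_Ey=NQ(\mu+\bar g,y)+NQ(\bar g,\mu)+\e E\cdot v\mu,\qquad y(0)=f_0 .
\end{equation}
For $\varphi\in C_c^\infty$, define $J\varphi\in X_{K+2}$ by $\langle J\varphi,z\rangle_{K+2}=(\varphi,z)_{x,v}$ for all $z\in X_{K+2}$. Derivatives of the weights are bounded by the weights, so difference quotients show that every derivative of $J\varphi$ lies in $X_{K+2}$. Taking $z=\vv^{2m}\langle\eta v\rangle^{-2m}J\varphi$ and letting $\eta\to0$ gives
\[
\|\vv^mJ\varphi\|_{X_{K+2}}\le C_{m,\varphi}\big(1+\|\vv^{m-1}J\varphi\|_{X_{K+2}}\big).
\]
By induction and interpolation, all derivatives of $J\varphi$ lie in $L^2_xL^2_m$ for every $m$.

Choose a sequence $(\varphi_n)$ dense in $C_c^\infty$. Apply Galerkin's method on the span of $J\varphi_1,\dots,J\varphi_n$, with the inner product $\langle\cdot,\cdot\rangle_{K+2}$. Lemma \ref{static}, with $z=g$ and $\omega_\fa=0$, gives
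\[
\frac d{dt}\langle y_n,y_n\rangle_{K+2}+\Y_{K+2}(y_n)\lesssim\big(1+\|E\|_{L^2}^2+\|g\|_{Y_{K+2}}^2\big)\big(1+\|y_n\|_{X_{K+2}}^2\big).
\]
So a subsequence has a weak limit $y\in L^\infty_tX_{K+2}\cap L^2_tY_{K+2}$. Pairing with $J\varphi_n$ in $\langle\cdot,\cdot\rangle_{K+2}$ is the same as pairing with $\varphi_n$ in $L^2_{x,v}$, so $y$ solves \eqref{LP}. It satisfies \eqref{cont}, and hence $\|\pa_tE[y]\|_{L^2}\lesssim\|y\|_{k_0}$.

\smallskip\noindent\textbf{Step 2. Positivity.}
Put $G=N(\mu+\bar g)\ge0$. Each component $F=F^+-F^-$ of $\mu+y$ solves $\TT_EF=Q(G,F)$. We have $(Q(G,F^+),\vv^{2k_0}F^-)\ge0$. Indeed, this pairing vanishes in the Landau case. In the Boltzmann case the loss term vanishes for each angular truncation, and the gain term is nonnegative. By \eqref{Q3}, for almost every $(t,x)$,
\[
-(Q(G,F),\vv^{2k_0}F^-)\le(Q(G,F^-),\vv^{2k_0}F^-)\lesssim(1+|g|_{D,k_0}^2)|F^-|_{k_0}^2 .
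\]
Use the identity for $(F^-)^2$ with a cutoff in $x$. The cutoff can be removed because $F^-\le|y|$. Since $\|g\|_{L^\infty_xD_{k_0}}\in L^2_t$, Gronwall's lemma gives $F^-=0$.

\smallskip\noindent\textbf{Step 3. Uniform bounds.}
Let $f^0=0$, and let $f^{n+1}$ solve \eqref{LP} with $g=f^n$. For $m\in\{k_1,K\}$ put
\[
A_m^n=\sup_{t\le T_0}\Big(\tfrac12\langle f^n,f^n\rangle_m+\tfrac12\|E[f^n]\|_{L^2}^2+2\int_0^t\Y_m(f^n)\,d\tau\Big).
\]
The two extra moments allow us to use Lemma \ref{chain}. Apply Lemma \ref{static}, and bound its last term by $\frac12\Y_m(f^{n+1})+C\|f^{n+1}\|_Z^2\|f^n\|_{Y_m}^2$. This yields
\[
A_m^{n+1}\le C_1\E_m(0)+\tfrac34A_m^n+CT_0(A_m^n+A_m^{n+1})+CA_{k_1}^{n+1}A_m^n .
\]
For small $T_0$ and $\ve_0$, induction gives $A_m^n\le16C_1\E_m(0)$, first for $m=k_1$ and then for $m=K$. In particular the smallness needed in Step 1 persists.

\smallskip\noindent\textbf{Step 4. Differences.}
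Let $y$ and $y'$ solve the equation in \eqref{LP} with coefficients $g$ and $g'$. Then $d=y'-y$ and $z=g'-g$ satisfy
\[
\TT_{E[g]}d=NQ(\mu+\bar g,d)+NQ(\bar z,\mu)+NQ(\bar z,y')-\e E[z]\cdot\na_v(\mu+y').
\]
By \eqref{Q1}, \eqref{dual}, \eqref{P4} and $\|E[z]\|_{L^6}\lesssim\|z\|_{k_0}$,
\[
\big|\big(NQ(\bar z,y')-\e E[z]\cdot\na_vy',\vv^{2k_0}d\big)_{x,v}\big|\lesssim\big(\|y'\|_{Y_{k_1}}\|z\|_{k_0}+\|y'\|_{L^\infty_xL^2_{k_0}}\|z\|_{D,k_0}\big)\|d\|_{D,k_0}.
\]
Put $\mathcal N(d)=\frac12\|d\|_{k_0}^2+\frac12\|E[d]\|_{L^2}^2$. Lemma \ref{chain} applies to $d$ with $\ell=k_0$, because $Y_{k_1}\subset L^2_xD_{k_0+2}$. Suppose that $\mu+g\ge0$ and that $g$ and $y'$ are small in $L^\infty_xL^2_{k_0}$. Corollary \ref{coer} then gives
\begin{equation}\label{diff}
\frac d{dt}\mathcal N(d)+2\int_\Omega\tn d_{k_0}^2dx\le\frac32\int_\Omega\tn z_{k_0}^2dx+C\big(1+\|g\|_{Y_{k_1}}^2+\|y'\|_{Y_{k_1}}^2\big)\big(\mathcal N(d)+\mathcal N(z)\big).
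\end{equation}
Along the iteration, the coefficient of the last term has time integral $O(T_0+\ve_0)$. Hence the quantity $\sup_t\big(\mathcal N(d)+2\int_0^t\int_\Omega\tn d_{k_0}^2\big)$, for $d=f^{n+1}-f^n$, decreases geometrically in $n$. By \eqref{Q4} the limit solves \eqref{eq}. It inherits positivity and the bounds of Step 3.

\smallskip\noindent\textbf{Step 5. General data and uniqueness.}
For two solutions, \eqref{diff} holds with $z=d$ and gives the Lipschitz estimate. Together with Lemma \ref{approx}, this removes the support assumption.

Let $f'$ be any solution that agrees with the constructed solution $f$ at some time. By Lemma \ref{chain}, $\|f'-f\|_{k_0}$ is continuous in time. Interpolating with the bound in $H^2_xL^2_{k_0}$, we see that $f'$ remains small in $L^\infty_xL^2_{k_0}$ for a short time. On that interval \eqref{diff} gives $f'=f$. Uniqueness follows.
\end{proof}

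\section{Global regularity}\label{s3}
We abbreviate $\E=\E_{k_1}$ and $\D=\D_{k_1}$. In the nonlinear estimates of this section, $f$ is a solution on $[0,T]$ with
\begin{equation}\label{apriori}
\mu+f\ge0,\qquad\sup_{[0,T]}\E\le\delta_0\ll1 .
\end{equation}
On the torus we also assume \eqref{cons}, which is propagated by the equation. On $\R^3$ we have $\|w\|_{L^\infty}\lesssim\|\na w\|_{H^1}$, and on $\T^3$ we have $u=f$. With Bernstein's inequality, this gives, for every $\al$,
\begin{equation}\label{basic}
\begin{gathered}
\|f\|_{L^\infty_xL^2_{k_0}}+\|\na_xf\|_{H^1_xL^2_{k_0}}+\|\pa_x^\al f^\flat\|_{L^\infty_xL^2_v}+\|E\|_{L^\infty}+\|\na_xE\|_{H^2}\lesssim\min\{\sqrt\E,\sqrt\D\},\\
\|f\|_{L^\infty_xD_{k_0}}+\|\na_xf\|_{H^1_xD_{k_0}}\lesssim\sqrt\D,\qquad\|f\|_{Y_k}\lesssim\|u\|_{Y_k}+\sqrt\E .
\end{gathered}
\end{equation}

\subsection{Macroscopic estimate}
Fix $\Lambda\ge1$ and $|\xi|\le\Lambda$. We consider $\mathbb C^N$-valued solutions $y\in L^2(0,T;L^2_{k_*}\cap D_{k_*})$ of
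\begin{equation}\label{lin}
\pa_ty+iv\cdot\xi\,y-Ly=\e\,\sE\cdot v\mu+S,\qquad\sE=-i\xi|\xi|^{-2}\rho[y],\qquad y(0)\in L^2_{k_*}.
\end{equation}
If $\xi=0$, we assume $\rho[y]=0$ and put $\sE=0$. We suppose that $\int S_i\,dv=0$ for each $i$, and that
\[
|S|_\sharp:=\sup\big\{|(S,\vv^{2k_*}h)|:|h|_{D,k_*}\le1\big\}\in L^2(0,T).
\]
As in \eqref{cont}, we have $|\pa_t\sE|\le|j[y]|$ and
\begin{equation}\label{field}
\frac12\frac d{dt}|\sE|^2=-\re\big(\sE\cdot\overline{j[y]}\big).
\end{equation}
Put $M^2=|\xi|^2|\P y|_0^2+|\rho[y]|^2+(N-1)|\sE|^2$. The next lemma is the usual moment argument; compare \cite{DS}.

\begin{lem}\label{macro}
There is a functional $G(t)$ with $|G|\le C_\Lambda(|y|_{k_0}^2+|\sE|^2)$ such that, for some $\lambda_\Lambda>0$,
\[
\frac{dG}{dt}+\lambda_\Lambda M^2\le C_\Lambda\big(|y^\perp|_{D,k_*}^2+|S|_\sharp^2\big).
\]
\end{lem}
\begin{proof}
Let $\Upsilon=|y^\perp|_{D,k_*}+|S|_\sharp$. Let $a_i,b,c$ be the coefficients of $\P y$, and put $a=N^{-1}\sum_ia_i$. The moments
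\[
\Theta=\frac1N\sum_i\int\Big(v\otimes v-\frac{|v|^2}3\mathrm{Id}\Big)y_i\,dv,\qquad\Xi=\frac1{10N}\sum_i\int(|v|^2-5)v\,y_i\,dv
\]
are $O(\Upsilon)$. Taking moments of \eqref{lin} and using \eqref{Q4}, we obtain
\begin{gather*}
\pa_ta+i\xi\cdot b=O(\Upsilon),\qquad\pa_tb+i\xi(a+2c)-(2-N)\sE=O(\Upsilon),\qquad\pa_tc+\tfrac i3\xi\cdot b=O(\Upsilon),\\
\pa_t\Theta+i\big(\xi\otimes b+b\otimes\xi-\tfrac23(\xi\cdot b)\mathrm{Id}\big)=O(\Upsilon),\qquad\pa_t\Xi+i\xi c=O(\Upsilon).
\end{gather*}
Note that $|\xi||\sE|=|\rho|$, and that $\rho=a$ if $N=1$. Up to errors $C_\Lambda\Upsilon(M+\Upsilon)$, it follows that
\begin{gather*}
\frac d{dt}\re(\Xi\cdot\overline{i\xi c})\le-|\xi|^2|c|^2,\qquad\frac d{dt}\re(\Theta:\overline{i\xi\otimes b})\le-|\xi|^2|b|^2,\\
\frac d{dt}\re(b\cdot\overline{i\xi a})\le-\tfrac12|\xi|^2|a|^2-(2-N)|\rho|^2+|\xi|^2(|b|^2+2|c|^2).
\end{gather*}
If $N=2$, we also have $j=j[y]=O(\Upsilon)$ and $\pa_tj=-i\xi\rho+2\sE+O(\Upsilon)=(2+|\xi|^2)\sE+O(\Upsilon)$. Up to the same errors,
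\[
-\frac d{dt}\re(j\cdot\overline{\sE})\le-2|\sE|^2-|\rho|^2 .
\]
Add these four inequalities with coefficients $1$, $1$, $\frac14$ and $N-1$. Since $a_1-a_2=\rho$ when $N=2$, the resulting negative terms control $M^2$. Young's inequality finishes the proof.
\end{proof}

\subsection{Estimates on the energy}

\begin{lem}\label{energy}
Let $k\ge k_1$ and $f\in L^\infty_tX_{k+2}\cap L^2_tY_{k+2}$. If $\delta_0$ in \eqref{apriori} is small enough, then
\[
\sup_{[0,T]}\|u\|_{X_k}^2+\int_0^T\|u\|_{Y_k}^2dt\lesssim\E_k(0)+\int_0^T\big(\|u\|_{H^2_xL^2_v}^2+\M+\D\,\E_k\big)dt .
\]
\end{lem}
\begin{proof}
We have $Lf^\flat=0$ and $\pa_tf^\flat=\chi\P(\e E\cdot v\mu-v\cdot\na_xf-\e E\cdot\na_vf)$. Therefore
\[
\TT_Eu=NQ(\mu+\bar f,u)+NQ(\bar u,\mu)+NQ(\bar f,f^\flat)+R,
\]
where
\[
R=(\I-\chi\P)(\e E\cdot v\mu)+\chi\P(v\cdot\na_xf)-v\cdot\na_xf^\flat+\chi\P(\e E\cdot\na_vf)-\e E\cdot\na_vf^\flat .
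\]
Let $W_\fa$ be the weight of Lemma \ref{screen} with $\ell=\ell_\fa$. By \eqref{W1},
\[
\frac12\sum_\fa C_\fa(\pa^\fa u,W_\fa\pa^\fa u)_{x,v}\sim\|u\|_{X_k}^2 .
\]
We differentiate this quantity by Lemma \ref{chain} and estimate three groups of terms.

\smallskip\noindent\textbf{Step 1. The derivative of the weight.}
By \eqref{cont} and \eqref{basic}, $\|\pa_t\rho\|_{L^2}\lesssim\sqrt\D$. So \eqref{W2} and $\gamma\ge-3$ give
\[
|(\pa^\fa u,(\TT_EW_\fa)\pa^\fa u)_{x,v}|\lesssim\sqrt\D\,\|\pa^\fa u\|_{\ell_\fa}\|\pa^\fa u\|_{\ell_\fa-3/2}\lesssim\sqrt{\D\,\E_k}\,\|u\|_{Y_k}.
\]

\noindent\textbf{Step 2. Collisions and commutators.}
Apply Lemma \ref{static} with $g=f$ and $y=z=u$. By \eqref{basic}, $\|u\|_Z\|f\|_{Y_k}\lesssim\sqrt\E\|u\|_{Y_k}$. These terms therefore contribute at most
\[
-\Y_k(u)+C\|u\|_{H^2_xL^2_v}^2+C\sqrt{\delta_0}\|u\|_{Y_k}^2 .
\]

\noindent\textbf{Step 3. The sources.}
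In $\pa^\fa Q(\bar f,f^\flat)$, put the derivatives of $f^\flat$ in $L^\infty_x$. By \eqref{Q1} and \eqref{basic}, this term contributes at most
\[
C\min\{\sqrt\E,\sqrt\D\}\|f\|_{Y_k}\|u\|_{Y_k}\lesssim\sqrt{\delta_0}\|u\|_{Y_k}^2+\sqrt{\D\,\E}\,\|u\|_{Y_k}.
\]
The term $R$ is a finite sum of polynomials times $\mu$, with coefficients depending on $(t,x)$. If $N=1$, its first summand is $(1-\chi)E\cdot v\mu$, and $\|(1-\chi)E\|_{H^2}\lesssim\|\rho\|_{H^1}$. If $N=2$, then $\|E\|_{L^2}^2$ is part of $\M$. In both cases the coefficients are bounded in $H^2_x$ by
\[
C\big(\sqrt\M+\|u\|_{H^1_xL^2_5}+\sqrt{\D\,\E}\big).
\]
The contribution of $R$ is at most this quantity times $\|u\|_{Y_k}$. Since $k_0>5$, we have $\|u\|_{H^1_xL^2_5}\le\eta\|u\|_{Y_k}+C_\eta\|u\|_{H^1_xL^2_v}$ for every $\eta>0$.

The lemma follows from Young's inequality and integration in time.
\end{proof}

\subsection{Recovering the lower order terms}
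It remains to control $\|u\|_{H^2_xL^2_v}^2+\M$. We need one linear estimate for bounded frequencies and one for high frequencies.

\begin{lem}\label{lowfreq}
For $|\xi|\le\Lambda$, solutions of \eqref{lin} satisfy
\begin{multline*}
\sup_{[0,T]}\big(|y|_{k_*}^2+|\sE|^2\big)+\int_0^T\big(|y^\perp|_{D,k_*}^2+M^2\big)dt\\
\le C_\Lambda\Big(|y(0)|_{k_*}^2+|\sE(0)|^2+\int_0^T\big(|S|_\sharp^2+|\P S|_0|\P y|_0\big)dt\Big).
\end{multline*}
\end{lem}
\begin{proof}
Use Corollary \ref{coer} with $g=0$ and $z=y$. It shows that, for $A=A_0\mathbf 1_{|v|\le A_0}$ with $A_0$ large,
\[
-\re((L-A)w,\vv^{2k_*}w)\gtrsim|w|_{D,k_*}^2 .
\]
Galerkin's method therefore gives a solution of
\[
\pa_tg+iv\cdot\xi\,g=(L-A)g+S,\qquad g(0)=y(0),
\]
such that
\begin{equation}\label{gest}
\sup_{[0,T]}|g|_{k_*}^2+\int_0^T|g|_{D,k_*}^2dt\lesssim|y(0)|_{k_*}^2+\int_0^T|S|_\sharp^2dt .
\end{equation}
Its microscopic part satisfies
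\[
(\pa_t+iv\cdot\xi-L)g^\perp=S^\perp-R,\qquad R=(Ag)^\perp+iv\cdot\xi\,\P g-\P(iv\cdot\xi\,g).
\]
The remainder $R$ has a Gaussian tail, and its macroscopic part vanishes at $\xi=0$:
\begin{equation}\label{Rest}
|\mu^{-1/2}R|_2\le C_\Lambda|g|_{D,k_*},\qquad|\P R|_0\lesssim|\xi||g|_{D,k_*}.
\end{equation}
Regard $\sE$ as given. By \eqref{gauss}, Galerkin's method in $\HH$ gives a solution of
\[
(\pa_t+iv\cdot\xi-L)h=\e\,\sE\cdot v\mu+\P S+R,\qquad h(0)=\P y(0),
\]
which satisfies, for some $\lambda>0$,
\begin{equation}\label{hest}
\frac12|h(t)|_\HH^2+\lambda\int_0^t|\mu^{-1/2}h^\perp|_{H^s_{\gamma/2}}^2d\tau\le\frac12|h(0)|_\HH^2+\re\int_0^t(\e\,\sE\cdot v\mu+\P S+R,h)_\HH\,d\tau .
\end{equation}
The function $d=y-g^\perp-h$ lies in $L^2_t(L^2_{k_*}\cap D_{k_*})$ and solves $(\pa_t+iv\cdot\xi-L)d=0$ with $d(0)=0$. As $k_*=k_0+2$, we may pair this equation with $\vv^{2k_0}d$. Corollary \ref{coer} and Gronwall's lemma give $d=0$. Thus $\P h=\P y$ and $y^\perp=g^\perp+h^\perp$.

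We now estimate the right side of \eqref{hest}. We have $j[h]=j[y]-j[g^\perp]$, and $j[g^\perp]=0$ if $N=1$. By \eqref{field},
\[
\re(\e\,\sE\cdot v\mu,h)_\HH=\re\big(\sE\cdot\overline{j[h]}\big)\le-\frac12\frac d{dt}|\sE|^2+CM|g|_{D,k_*}.
\]
By \eqref{Rest},
\[
|(\P S+R,h)_\HH|\le C|\P S|_0|\P y|_0+C_\Lambda|g|_{D,k_*}\big(M+|\mu^{-1/2}h^\perp|_{\gamma/2}\big).
\]
Add to \eqref{hest} a small multiple of the time integral of the inequality in Lemma \ref{macro}. Since $|h^\perp|_{D,k_*}\lesssim|\mu^{-1/2}h^\perp|_{H^s_{\gamma/2}}$, Young's inequality and \eqref{gest} complete the proof.
\end{proof}

\begin{lem}\label{highfreq}
Let $|\xi|\ge\Lambda\ge1$. Suppose that $w\in L^\infty_tL^2_v\cap L^2_t(H^s\cap L^2_1)$ solves $\pa_tw+iv\cdot\xi\,w=S$ with $S\in L^2_tH^{-1}_v$. Then
\[
\int_0^T|w|_0^2\,dt\lesssim\Lambda^{-\frac s{1+s}}\Big(\sup_{[0,T]}|w|_0^2+\int_0^T\big(|w|_{H^s}^2+|S|_{H^{-1}}^2\big)dt\Big).
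\]
\end{lem}
\begin{proof}
The Fourier transforms in $v$ satisfy $(\pa_t-\xi\cdot\na_\eta)\tilde w=\tilde S$, and each term is locally square integrable. Take $\chi_0\in C_c^\infty(\{|\eta|<2\})$ equal to $1$ on the unit ball. For $K\ge1$ put $m(\eta)=|\xi|^{-1}(\xi\cdot\eta)\chi_0(\eta/K)$. Then
\[
\frac d{dt}\int m|\tilde w|^2d\eta+\int(\xi\cdot\na m)|\tilde w|^2d\eta=2\re\int m\tilde S\,\overline{\tilde w}\,d\eta .
\]
We have $|m|\lesssim K$ and $|\na m|\lesssim1$, and $\xi\cdot\na m=|\xi|$ for $|\eta|\le K$. Also $\int_{|\eta|>K}|\tilde w|^2d\eta\lesssim K^{-2s}|w|_{H^s}^2$. Hence
\[
\int_0^T|w|_0^2\,dt\lesssim K^{-2s}\int_0^T|w|_{H^s}^2dt+\frac K\Lambda\sup_{[0,T]}|w|_0^2+\frac{K^2}\Lambda\int_0^T|S|_{H^{-1}}|w|_0\,dt .
\]
Choose $K=\Lambda^{1/(2+2s)}$.
\end{proof}

We return to the nonlinear problem. When $N=1$, the work $E\cdot b$ done by the field is a product of two undamped quantities. We remove it by subtracting the kinetic energy of the mean flow, as is done at the level of the energy functional in \cite{DY}. With $b$ the coefficient in $\P f$, put
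\[
\zeta=\frac{2-N}6|b|^2(|v|^2-3)\mu,\qquad S=NQ(\bar f,f)-\e E\cdot\na_vf-(\pa_t+v\cdot\na_x)\zeta .
\]
We have $L\zeta=0$, $\rho[\zeta]=0$ and $\int S_i\,dv=0$. So, for almost every $\xi$, the function $y=\hat f-\hat\zeta$ solves \eqref{lin} with $\sE=\hat E$ and source $\hat S$.

\begin{lem}\label{source}
Under \eqref{apriori}, we have $\|\zeta\|_{L^1_xL^2_{k_*}}\lesssim\E$ and $\|\zeta\|_{H^1_xL^2_{k_*}}\lesssim\min\{\E,\sqrt{\E\D}\}$. Moreover, for $1\le r\le2$,
\[
\big\||S|_\sharp\big\|_{L^2_x}+\|\P S\|_{L^r_xL^2_v}\lesssim\sqrt{\E\D},\qquad\big\||S|_\sharp\big\|_{L^1_x}\lesssim\E+\sqrt{\E\D}.
\]
\end{lem}
\begin{proof}
The bounds on $\zeta$ follow from \eqref{basic}. Put
\[
U=|E|+|f|_{k_0},\qquad V=|\rho|+|\na_xf|_{k_0}+|f^\perp|_{k_0}.
\]
Then $\|U\|_{L^2\cap L^\infty}\lesssim\sqrt\E$ and $\|U\|_{L^\infty}+\|V\|_{L^2}\lesssim\sqrt\D$.

We claim that $|\P S|_0\lesssim UV$. The term $Q(\bar f,f)$ is microscopic. The total momentum and energy moments of $-\e E\cdot\na_vf$ are $E\rho$ and $2E\cdot j$. If $N=2$, then $j=j[f^\perp]$, and the claim follows. If $N=1$, then $j=b$, and the momentum equation is
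\[
\pa_tb=E+E\rho-\na_x\cdot\int v\otimes v\,f\,dv=E+O(V).
\]
Consequently
\[
\int vS\,dv=E\rho-\tfrac13\na_x|b|^2=O(UV),\qquad\int|v|^2S\,dv=2b\cdot(E-\pa_tb)=O(UV),
\]
which proves the claim. By \eqref{Q1}, \eqref{dual} and the momentum equation, we also have
\[
|S|_\sharp\lesssim U\big(U+V+|f|_{D,k_*+\kappa}+|f|_{H^{1-s}_{k_*-\gamma/2}}\big).
\]
By \eqref{P4} and \eqref{basic}, the bracket is $O(\sqrt\E+\sqrt\D)$ in $L^2_x$. H\"older's inequality now gives the stated bounds.
\end{proof}

Write $\A_m=\sup_{[0,T]}\E_m+\int_0^T\D_m\,dt$ and $\A=\A_{k_1}$.

\begin{lem}\label{recover}
Under \eqref{apriori}, for every $\Lambda\ge1$,
\[
\sup_{[0,T]}\big(\|f^\flat\|_0^2+\|E\|_{L^2}^2\big)+\int_0^T\big(\|u\|_{H^2_xL^2_v}^2+\M\big)dt\le C_\Lambda\E(0)+\big(C\Lambda^{-\frac s{1+s}}+C_\Lambda\sqrt{\delta_0}\big)\A,
\]
where $C$ does not depend on $\Lambda$.
\end{lem}
\begin{proof}
We split the left side by Plancherel's theorem.

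\smallskip\noindent\textbf{Step 1. Frequencies $|\xi|\le\Lambda$.}
Apply Lemma \ref{lowfreq} to $y=\hat f-\hat\zeta$ and integrate in $\xi$. By Lemma \ref{source}, $\int|\hat S|_\sharp^2d\xi\lesssim\E\D$. On $\R^3$, the embedding $L^{6/5}\subset\dot H^{-1}$ gives
\[
\int|\P\hat S|_0|\P y|_0\,d\xi\lesssim\|\P S\|_{L^{6/5}_xL^2_v}\|\na_x\P(f-\zeta)\|_0\lesssim\sqrt\E\,\D .
\]
On $\T^3$ the same bound follows from $\|\P(f-\zeta)\|_0\lesssim\sqrt\D$. Replacing $y$ by $\hat f$ in the resulting estimate costs at most $C_\Lambda\delta_0\A$.

Finally, $|\hat u|_0\le|\hat f^\perp|_0+|\xi||\P\hat f|_0$, except for the zero mode on the torus. For that mode, \eqref{cons} gives $|\P\hat f(t,0)|_0\lesssim\|E\|_{L^2}^2\lesssim\sqrt{\E\D}$. So these frequencies contribute at most $C_\Lambda(\E(0)+\sqrt{\delta_0}\A)$.

\smallskip\noindent\textbf{Step 2. Frequencies $|\xi|>\Lambda$.}
Here $\hat f^\flat=0$. By \eqref{basic}, the terms containing $E$ and $\rho$ contribute at most $C\Lambda^{-2}\A$. For $|\al|=2$, the estimates \eqref{Q4} and \eqref{basic} give
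\[
\big\|\pa_x^\al\big(Lf+NQ(\bar f,f)-\e E\cdot\na_vf+\e E\cdot v\mu\big)\big\|_{L^2_xH^{-1}_v}\lesssim\sqrt\D .
\]
Here we use $L^\infty_x\times L^2_x$ when both derivatives fall on one factor, and $L^3_x\times L^6_x$ otherwise. Apply Lemma \ref{highfreq} to $w=\widehat{\pa_x^\al f}$, integrate over $|\xi|>\Lambda$, and sum over $|\al|=2$. This bounds the contribution of $u$ by $C\Lambda^{-s/(1+s)}\A$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. Global existence.}
Let $K=k+l+2$, and consider first a solution in $L^\infty_tX_K\cap L^2_tY_K$ that satisfies \eqref{apriori}. We have $\E_m\sim\|u\|_{X_m}^2+\|f^\flat\|_0^2+\|E\|_{L^2}^2$. Lemma \ref{energy} at level $k_1$ and Lemma \ref{recover} give
\[
\A\le C_\Lambda\E(0)+\big(C\Lambda^{-\frac s{1+s}}+C_\Lambda\sqrt{\delta_0}\big)\A .
\]
Fix $\Lambda$ large and then $\delta_0$ small. We obtain $\A\le C_*\E(0)$, with $C_*$ independent of $T$. For $m\in\{k,k+l\}$, Lemma \ref{energy} then gives $\A_m\lesssim\E_m(0)+\A+\A\A_m$. After decreasing $\delta_0$, this yields $\A_m\lesssim\E_m(0)$.

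Suppose that $f_0\in X_K$. With $\ve_0,T_0,C$ from Theorem \ref{local}, choose $\ve$ so that $C_*\ve\le\ve_0$ and $CC_*\ve\le\delta_0$. If the solution exists on $[0,nT_0]$ with $\E\le C_*\ve$, then Theorem \ref{local} extends it to $[0,(n+1)T_0]$, and \eqref{apriori} holds there. The estimate above restores the bound $\E\le C_*\ve$. By induction the solution is global and satisfies \eqref{bound}.

For general $f_0$, halve $\ve$ and approximate $f_0$ in $X_{k+l}$ by Lemma \ref{approx}. By the Lipschitz estimate of Theorem \ref{local}, the solutions converge on every bounded time interval. The limit is a solution, and it satisfies $\mu+f\ge0$ and \eqref{bound}. Uniqueness follows from Theorem \ref{local}.

After decreasing $\ve$ once more, we may apply this result starting from any time $t_1$. By uniqueness,
\begin{equation}\label{restart}
\sup_{t\ge t_1}\E_k(t)+\int_{t_1}^\infty\D_k\,dt\lesssim\E_k(t_1),\qquad t_1\ge0 .
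\end{equation}

\smallskip\noindent\textbf{Step 2. A recursive inequality.}
We combine Fourier splitting \cite{Sch} with interpolation of velocity weights \cite{SG}. For $0<r\le1$, put $H(r,t)=0$ on $\T^3$, and on $\R^3$ put
\[
H(r,t)=\sup_{\tau\le t}\int_{|\xi|\le r}\big(|\hat{\bar f}(\tau)|_{k_*}^2+(2-N)|\hat E(\tau)|^2\big)d\xi .
\]
Since $a_1-a_2=\rho$ when $N=2$, we have $\|f^\flat\|_0^2+\|E\|_{L^2}^2\lesssim r^{-2}\M+H(r,t)$ in all cases. If $\gamma<0$, splitting at $\vv^\nu=r^{-2}$ gives
\[
\|u\|_{X_k}^2\lesssim r^{-2}\|u\|_{Y_k}^2+r^{4l/\nu}\E_{k+l}(0).
\]
If $\gamma\ge0$ the last term is absent, here and below. Average over $[t/2,t]$, use \eqref{restart}, and take $r^2=R/t$. For $t\ge R\ge1$ we obtain
\begin{equation}\label{rec}
\E_k(t)\le\frac CR\,\E_k(t/2)+C\Big(\frac Rt\Big)^{2l/\nu}\E_{k+l}(0)+CH\big(\sqrt{R/t},t\big),
\end{equation}
with $C$ independent of $R$. Given $\theta\ge0$, fix $R$ with $C/R\le2^{-\theta-1}$. If the last two terms of \eqref{rec} are $O(t^{-\theta})$, then multiplying by $t^\theta$ and taking suprema shows that $\E_k(t)=O(t^{-\theta})$.

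On the torus this proves the stated bound for $\gamma<0$. For $\gamma\ge0$ we have $\E_k\lesssim\D_k$ there, so \eqref{restart} gives $t\,\E_k(t_1+t)\lesssim\E_k(t_1)$. Thus $\E_k$ is halved after a fixed time, and (1) follows.

\smallskip\noindent\textbf{Step 3. Decay in the whole space.}
We use Lemma \ref{lowfreq} with $\Lambda=1$. If $N=1$, take $y=\hat f-\hat\zeta$. If $N=2$, take $y=(\hat{\bar f},\hat{\bar f})$, which solves \eqref{lin} with $\sE=0$ and the averaged source. In both cases we bound $\int|\P\hat S|_0|\P y|_0\,d\tau$ by $\sup|\P y|_0\int|\P\hat S|_0\,d\tau$ and apply Young's inequality. The $L^1_x$ bounds of Lemma \ref{source} and the hypothesis \eqref{low} give
\[
H(r,t)\lesssim r^{2\vartheta}+r^3\Big[1+\int_0^t(\E^2+\E\D)\,d\tau+\Big(\int_0^t\sqrt{\E\D}\,d\tau\Big)^2\Big].
\]
From here on the constants depend on $f_0$.

Suppose that $\E_k(t)\lesssim(1+t)^{-\theta}$ for some $\theta\ge0$ with $\theta\ne1/2$. By \eqref{restart}, $\int_t^{2t}\sqrt{\E\D}\,d\tau\lesssim t^{1/2-\theta}$ for $t\ge1$. The square bracket is therefore $O((1+t)^{(1-2\theta)_+})$. Put $\theta_*=\min\{\vartheta,2l/\nu\}$. Then \eqref{rec} gives $\E_k(t)\lesssim(1+t)^{-\theta'}$ with
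\[
\theta'=\min\big\{\theta_*,\ \tfrac32-(1-2\theta)_+\big\}.
\]
Starting from $\theta=0$ we get the exponent $\min\{\theta_*,1/2\}$. If $\theta_*>1/2$, we take $\theta=1/3$ and get $\min\{\theta_*,7/6\}>1/2$. One more application gives $\theta_*$. This proves (2).
\end{proof}

\end{document}
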